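# Universality at the first breaking curve of the semiclassical focusing Nonlinear Schrödinger equation, uniformly in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solitonless solutions of the semiclassical focusing Nonlinear Schrödinger equation near the right branch of the first breaking curve. Bertola and Tovbis described the first ripples along compact arcs of this curve, with error $\mathcal O(\sqrt\varepsilon)$. We describe the whole unbounded branch, on which the effective small parameter is $\varepsilon t$. As long as $\varepsilon t$ is small, the solution is an explicit sum of breathers, with an error $\mathcal O(\varepsilon)$ that is uniform in time. At all later times it is given, with error $\mathcal O(\varepsilon^2)$, by a rescaling of one special solution that does not depend on the data. This special solution is exactly an infinite sum of sech pulses of equal height and width. Their positions are determined by the singular values of a damped Fourier transform on a half-line. The pulses start as separate ripples and end by forming Zakharov–Manakov radiation.

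## 1. Introduction and main results

The focusing Nonlinear Schrödinger (NLS) equation
$$i\varepsilon q_t+\varepsilon^2q_{xx}+2|q|^2q=0\tag{1-1}$$
is modulationally unstable. Nevertheless, for suitable analytic data its solutions have an ordered structure as $\varepsilon\to0$ [KMM, TVZ1, TVZ3]. A region of modulated plane waves (genus zero) is separated from a region of fast oscillations (genus two) by the **first breaking curve**. Its two branches leave the point of **gradient catastrophe** and run to infinity. The form of (1-1) with coefficients $\frac12$ and $1$ is obtained by rescaling time.

The point of gradient catastrophe was analyzed in [BT2]. The rest of the curve was studied by Bertola and Tovbis in [BT1], which is the closest work to ours. They found rows of peaks, or **ripples**, in a strip of width $\mathcal O(\varepsilon|\ln\varepsilon|)$, with error $\mathcal O(\sqrt\varepsilon)$ along compact arcs.

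Large times have been treated through iterated limits. In [TVZ2], and in the last section of [BT1], one lets $\varepsilon\to0$ first and $t\to\infty$ afterwards. In the opposite order one finds Zakharov–Manakov radiation [ZM, BJM], whose modulus has no ripples. Our goal is a description that is uniform in both parameters.

### 1.1 Description of results

The reflection coefficient has the form $e^{-2if_0(z)/\varepsilon}$ and is exponentially large on an interval $(\mu_-,\mu_+)$. Write $f_0'(\mu_-)=x_*+im$ and put
$$X=\frac{x+4\mu_-t-x_*}{m},\qquad T=\frac{\varepsilon t}{m^2}.\tag{1-2}$$
Let $b$ be the genus-zero amplitude, and let $\eta$ be the saddle point that causes the break. We prove the following.

- **Small $T$** (Thm. 6.1). Any fixed number of ripples is described by a sum of breathers with error $\mathcal O(\varepsilon)$, uniformly up to times of order $1/\varepsilon$. This improves both the error and the range of [BT1]. Every ripple has height $b+2\Im\eta+\mathcal O(\varepsilon)$, and $b+2\Im\eta\sim m/(2t)$ for large $t$.

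- **All remaining times** (Thm. 6.2). For $T$ bounded below and $X/T$ bounded,
$$q=\frac\varepsilon m e^{i\Theta}Q(X,T)+\mathcal O(\varepsilon^2).$$
Here $\Theta$ is an explicit phase and $Q$ is an NLS solution **with no parameters**. This also holds for the exact solution with initial data $\operatorname{sech}x\,e^{-2i\ln\cosh x/\varepsilon}$ (Cor. 6.1).

- **The profile** (Thm. 5.1). For every $T>0$,
$$|Q(X,T)|^2=\frac1{4T^2}\sum_{k\ge0}\operatorname{sech}^2\Big(\frac X{2T}-\ln s_k(T)\Big),$$
where $s_k(T)$ are the singular values of the kernel $\sqrt{T/\pi}\,e^{-u-v-2iTuv}$ on $L^2(\mathbb R_+)$. They are simple, so the centers of the ripples never meet.

The left branch of the breaking curve is not treated.

The Hermite parametrix used below comes from the theory of the birth of a cut [E, BL, C, M] and was brought to this problem in [BT1]. Logarithmically spaced soliton trains are known for the KdV equation [K, CG]. The Hankel operator form of inverse scattering is the classical Marchenko method [ZS]; see also [DMSW]. Singular vectors of Hankel operators play a related role for the Szegő equation [GG].

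### Organization of the paper

Section 2 recalls the inverse problem and states two stability lemmas. Section 3 controls the genus-zero background uniformly in time. Section 4 constructs the approximation for small $T$, and Section 5 introduces $Q$. The asymptotic theorems are stated in Section 6. The longer proofs are in Appendix A.

## 2. A short review of the inverse scattering problem

As in [BT1, TVZ3], a solution is specified by its reflection coefficient $r_0$, with no discrete spectrum. The letters $c,C$ denote positive constants independent of $x,t,\varepsilon$, and $\delta$ denotes a small such constant. We assume the following.

- **(A1)** $f_0$ is analytic in $\mathbb C_+$ and continuous in its closure. It satisfies $\Im f_0>0$ on $(\mu_-,\mu_+)$, and $\Im f_0(z)\le-c(\mu_--z)$ for $z\le\mu_-$.
- **(A2)** $f_0$ continues analytically across $\mu_-$, and $m=\Im f_0'(\mu_-)>0$.
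- **(A3)** Near $\mu_+$,
$$f_0(z)=f_1(z)-\kappa(z)(z-\mu_+)\ln(-i(z-\mu_+)).$$
Here $f_1,\kappa$ are analytic at $\mu_+$ and real on $\mathbb R$, and $\kappa_0=\kappa(\mu_+)>0$.
- **(A4)** $r_0=e^{-2if_0/\varepsilon}$ for $z<\mu_+$, while $|r_0|+\varepsilon|r_0'|\le Ce^{-c(z-\mu_+)/\varepsilon}$ for $z>\mu_+$.

Conditions (A2) and (A3) specify the local behavior at $\mu_\pm$, which matters at large times. By (A3), $\Im f_0=\frac\pi2\kappa(z)|z-\mu_+|$ on both sides of $\mu_+$, in agreement with the sign convention of [TV2]. The basic example of [TVZ1, BT1],
$$f_0(z)=(1-z)\Big[\frac{i\pi}2+\ln(1-z)\Big]+z\ln z+\ln2,\tag{2-1}$$
satisfies (A1)–(A3) with $\mu_\pm=\pm1$, $\kappa=1$, $m=\pi/2$ and $x_*=-\ln2$.

Every contour below consists of a bounded number of uniformly Lipschitz arcs. Hence the Cauchy operators are uniformly bounded in $L^2$ [D]. Riemann–Hilbert problems (RHPs) are understood in the $L^2$ sense.

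We call a matrix function **symmetric** if $M(z)M(\bar z)^*=\mathbf 1$, and we write
$$\langle M\rangle=-2\lim_{z\to i\infty}zM_{12}(z).$$
For matrices that tend to $\mathbf 1$, this quantity is additive under products.

**Problem 2.1.** Let $\gamma\subset\overline{\mathbb C_+}$ be an oriented contour and $\rho\in L^1\cap L^\infty(\gamma)$. Find $\Gamma$, analytic off $\gamma\cup\bar\gamma$ and tending to $\mathbf 1$ at infinity, such that
$$\Gamma_+=\Gamma_-\begin{bmatrix}1&0\\\rho&1\end{bmatrix}\ \text{on }\gamma,\qquad\Gamma_+=\Gamma_-\begin{bmatrix}1&\overline{\rho(\bar z)}\\0&1\end{bmatrix}\ \text{on }\bar\gamma.$$
The contour $\bar\gamma$ has the mirror orientation. Real parts of $\gamma$ run to the right, and there the jump is the upper triangular factor times the lower one. Put $q[\rho]=\langle\Gamma\rangle$.

Our solution of (1-1) is $q=q[\rho]$ with $\gamma=\mathbb R$ and $\rho=r_0e^{2i(xz+2tz^2)/\varepsilon}$ [ZS, TVZ1]. To the left of $\mu_+$ we have
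$$\rho=e^{-2if/\varepsilon},\qquad f(z)=f_0(z)-xz-2tz^2,$$
and this part of the contour may be deformed into $\mathbb C_+$.

To state the first lemma, write $\rho\,dz=\sigma^2|dz|$ and
$$F(p)=\frac1{2\pi}\int_\gamma\rho(z)e^{ipz}dz .$$
Let $\mathbf H$ be the operator on $L^2(\mathbb R_+)$ with kernel $F(p+p')$. The pairing $(\cdot,\cdot)$ is bilinear, with no complex conjugation.

**Lemma 2.1.** *Let $\|\rho\|_\infty\le C$. Problem 2.1 has a unique solution, which is symmetric and has determinant one. Moreover:*

1. *$|\Gamma(z)-\mathbf 1|\le C\|\rho\|_1/\operatorname{dist}(z,\gamma\cup\bar\gamma)$.*
2. *We have*
$$\overline{q[\rho]}=2i\big[F(0)-(F,(1+\mathbf H^*\mathbf H)^{-1}\mathbf H^*F)\big],$$
$$\lim z(\Gamma_{11}-1)=i\,(F,(1+\mathbf H^*\mathbf H)^{-1}\bar F).$$
3. *If also $\|\rho'\|_\infty\le C$ and $\|\sigma\|_2,\|\sigma'\|_2\le\beta$, then*
$$|q[\rho]-q[\rho']|\le C\big(\beta\|\sigma-\sigma'\|_2+\beta^2\|\sigma-\sigma'\|_\infty\big).$$
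4. *If $\rho=\rho_-+\rho_+$ and the two supports are at distance at least $c$, then*
$$|q[\rho]-q[\rho_-]-q[\rho_+]|\le C\|\rho\|_1^2 .$$

The second lemma combines the small-norm theorem with the positivity estimate of Deift and Zhou [DZ]. It removes the need for a parametrix at $\mu_+$.

**Lemma 2.2.** *Let $W$ be a jump matrix on a contour $\Sigma\supset\mathbb R$. Suppose that $W$ is Hermitian with $c\le W\le C$ on $\mathbb R$, and that $\|W-\mathbf 1\|_{L^\infty(\Sigma\setminus\mathbb R)}$ is sufficiently small. Put $\nu=\|W-\mathbf 1\|_1+\|W-\mathbf 1\|_2^2$. Then the normalized solution $\mathcal E$ satisfies*
$$|\langle\mathcal E\rangle|\le C\nu,\qquad|\mathcal E(z)-\mathbf 1|\le\frac{C\nu}{\operatorname{dist}(z,\operatorname{supp}(W-\mathbf 1))}.$$

Both proofs are in App. A.

### 2.1 The $g$-function and the model problem

Let $\gamma_m$ be a Schwarz-symmetric **main arc** from $\bar\alpha$ through $\mu_+$ to $\alpha=a+ib$. The function $g$ is bounded, analytic off $\gamma_m$ and Schwarz-symmetric. In $\mathbb C_+$ the function $h=2g-f$ must satisfy
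$$h_++h_-=0\ \text{ on }\gamma_m,\qquad h=\mathcal O\big((z-\alpha)^{3/2}\big).$$
Put $g_\infty=g(\infty)\in\mathbb R$. With $R=\sqrt{(z-\alpha)(z-\bar\alpha)}\sim z$, define
$$\lambda=\frac{z-a+R}b,\qquad\Psi_0=\frac1{\sqrt{1+\lambda^{-2}}}\begin{bmatrix}1&-1/\lambda\\1/\lambda&1\end{bmatrix}.$$
On $\gamma_m$ we have $\lambda_+\lambda_-=-1$ and $\Psi_{0+}=\Psi_{0-}\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. The matrix $\Psi_0$ is symmetric and $\langle\Psi_0\rangle=b$.

The contour $\gamma$ follows $\mathbb R$ from $-\infty$ to a point left of $\mu_-$. It then follows a **complementary arc** to $\alpha$, descends along $\gamma_m$, and ends with $(\mu_+,\infty)$.

Two **lens** boundaries join $\mu_+$ to $\alpha$, one on each side of $\gamma_m$. We let them begin with short real segments. On these segments $\Im h=-\Im f_0\le-c|z-\mu_+|$.

**Definition 2.1.** A point $(x,t)$, $t>0$, is a *regular point of the right branch* if:

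- $g$ exists near it and depends continuously on $(x,t)$;
- the coefficient of $(z-\alpha)^{3/2}$ in $h$ is nonzero;
- $\Im h<0$ on the open lens boundaries;
- $\Im h>0$ on the open complementary arc, except at one point $\eta\in\mathbb C_+$ where $\Im h=h'=0$ and $h''\neq0$.

This is the situation studied in [BT1]. For nearby $(x,t)$ we continue $\eta$ as a zero of $h'$ and put $S=h(\eta)$.

## 3. The analysis along the right breaking curve

### 3.1 Long time geometry

For large $t$, regularity is a consequence of our assumptions.

**Lemma 3.1.** *There is $t_1$ such that the $g$-function exists for $t\ge t_1$ and $|X|\le\frac12$. It satisfies $b\le e^{-ct}$, $a=\mu_++o(b)$, and*
$$|g(z)-g_\infty|\le\frac{Cb^2}{|z-\mu_+|}\qquad(|z-\mu_+|\ge2b).\tag{3-1}$$
*The function $h$ has a unique critical point near $\mu_-$, and*
$$\eta=\mu_-+\frac{m(i-X)}{4t}+\mathcal O(t^{-2}),\qquad\Im S=\frac{m^2X}{4t}+\mathcal O(t^{-2}).\tag{3-2}$$
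*One can choose the contours, and a point $z_1$ of the complementary arc between $\eta$ and $\alpha$, with the properties below. Here $\gamma_1$ and $\gamma_0$ are the parts of $\gamma$ before and after $z_1$. The disks $\mathbb D$ and $\mathbb D_\alpha$ are centered at $\eta$ and $\alpha$, with radii $\delta\Im\eta$ and $\delta b$.*

- **(G1)** *In $\mathbb D_\alpha$, $|h|\asymp b^{-1/2}|z-\alpha|^{3/2}$.*
- **(G2)** *The lens boundaries have length $\mathcal O(b)$. Outside $\mathbb D_\alpha$, we have $\Im h\le-c|z-\mu_+|$ on them, and $\Im h\ge c|z-\mu_+|$ on the arc from $z_1$ to $\alpha$.*
- **(G3)** *$\Im\eta\asymp1/t$. In $\mathbb D$, $|h-S|\asymp t|z-\eta|^2$ and $\gamma$ is the steepest descent path. On $\gamma_1\setminus\mathbb D$,*
$$\Im h\ge c|z-\eta|-|\Im S|.$$
- **(G4)** *The set $\gamma_1\cup\mathbb D$ is at distance at least $c$ from the lenses and from $\mathbb D_\alpha$. Outside a fixed neighborhood of $z_1$, it is also at distance at least $c$ from $\gamma_0$.*

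The proof is in App. A. Leading-order formulas for $b$ and $\eta$ along the curve were found in [TVZ2, TVZ3]. What we need here are the uniform inequalities.

Let $\Omega$ be the union of $\{t\ge t_1,\ |X|\le\frac12\}$ and a small neighborhood of any compact arc of regular points. By continuity, (G1)–(G4) hold on all of $\Omega$. If the branch is regular after the gradient catastrophe, then $\Omega$ can be chosen to contain the whole branch, apart from an arbitrarily short initial arc.

### 3.2 The background

Let $\Gamma^0$ solve Problem 2.1 with $\rho$ restricted to $\gamma_0$. Put
$$Y=e^{-2ig_\infty\sigma_3/\varepsilon}\,\Gamma\,e^{2ig\sigma_3/\varepsilon},\qquad Y^0=e^{-2ig_\infty\sigma_3/\varepsilon}\,\Gamma^0e^{2ig\sigma_3/\varepsilon},$$
so that $q=e^{4ig_\infty/\varepsilon}\langle Y\rangle$.

At times of order $|\ln\varepsilon|$ the main arc becomes shorter than $\varepsilon$, and the usual Airy parametrix fails. The following estimate holds through this change.

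**Proposition 3.1.** *Uniformly on $\Omega$, for small $\varepsilon$, we have $\langle Y^0\rangle=b+\mathcal O(\varepsilon)$. On $\overline{\mathbb D}$, and on $\gamma_1$ away from $z_1$,*
$$Y^0=(\mathbf 1+\mathcal O(\varepsilon))\Psi_0 .$$
*The second column of $Y^0$ is bounded near $z_1$.*

**Proof.** Fix a large constant $A_0$.

*Case $b\ge A_0\varepsilon$.* On $\gamma_m\cap\mathbb C_+$, oriented upwards, the jump of $Y^0$ is
$$\begin{bmatrix}1&-e^{-2ih_-/\varepsilon}\\0&1\end{bmatrix}\begin{bmatrix}0&1\\-1&0\end{bmatrix}\begin{bmatrix}1&-e^{-2ih_+/\varepsilon}\\0&1\end{bmatrix}.$$
Move the triangular factors to the lens boundaries, and do the symmetric operation in $\mathbb C_-$. Divide the result by $\Psi_0$ outside $\mathbb D_\alpha$ and its mirror image, and by the Airy parametrices [DKMVZ] inside them. Let $W$ be the jump of the quotient.

By (G1), $W=\mathbf 1+\mathcal O(\varepsilon/b)$ on the two circles, which have length $\mathcal O(b)$. By (G2) and (A4), $|W-\mathbf 1|\le Ce^{-c|z-\mu_+|/\varepsilon}$ everywhere else. The non-real contours stay at distance at least $cb$ from $\mu_+$. Thus $W-\mathbf 1$ is small off $\mathbb R$ if $A_0$ is large.

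On $\mathbb R$ the matrix $\Psi_0$ is unitary, and the jump is a product $B^*B$ with $B$ bounded and $\det B=1$. Hence Lemma 2.2 applies, with $\nu=\mathcal O(\varepsilon)$.

*Case $b<A_0\varepsilon$.* Now $t\ge t_1$, and we may take the non-real part of $\gamma_0$ to be vertical. On it, by (A.4),
$$|\rho(\mu_++iy)|\le\exp\Big(-\frac{2\kappa_0y}\varepsilon\Big[\ln\frac yb-1\Big]\Big)\le Ce^{-cy/\varepsilon}.$$
Lemma 2.1 gives $\Gamma^0=\mathbf 1+\mathcal O(\varepsilon/\mathrm{dist})$. At distance at least $c$ from $\mu_+$ we have $\Psi_0=\mathbf 1+\mathcal O(b)$, and $(g-g_\infty)/\varepsilon=\mathcal O(b^2/\varepsilon)$ by (3-1). Both errors are $\mathcal O(\varepsilon)$.

In both cases, the second column of $Y^0$ is analytic near $z_1$ and is $\mathcal O(1/\mathrm{dist})$. The square root of its norm is subharmonic and has bounded area averages. So this column is bounded. **Q.E.D.**

## 4. Approximation for small $\varepsilon t$

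Fix an integer $N\ge1$. In this section $T$ is small and $(x,t)$ lies in the strip
$$(x,t)\in\Omega,\qquad|\Im S|\le\frac N2\,\varepsilon\ln\frac1T.\tag{4-1}$$
For bounded $t$, these are the strips considered in [BT1].

### 4.1 Outer parametrix

Put $\lambda_0=\lambda(\eta)$, $e^{i\psi}=\bar\lambda_0/\lambda_0$, and
$$\Delta_1=\frac{1+\lambda\lambda_0}{1+\lambda\bar\lambda_0},\qquad\Delta_2=\frac{\lambda-\lambda_0}{\lambda-\bar\lambda_0},\qquad D=\frac{\Delta_1}{\Delta_2}.$$
The functions $\Delta_1,\Delta_2$ are exchanged across $\gamma_m$, and
$$\Delta_1\Delta_2=e^{-i\psi}\,\frac{z-\eta}{z-\bar\eta}.$$
The function $D$ is the Szegő function of [BT1]. It has $D(\infty)=e^{-i\psi}$ and a simple pole at $\eta$, with residue
$$d=\frac{ib\,\Im\lambda_0\,(1+\lambda_0^2)^2}{\lambda_0^2(1+|\lambda_0|^2)}.$$

For large $t$ we have $\lambda=\frac2b(z-a)(1+\mathcal O(b^2))$ near $\mu_-$. Therefore, uniformly on $\Omega$, the matrices $\Psi_0^{\pm1}$ are bounded in $\mathbb D$ and
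$$|(z-\eta)D(z)|\asymp1/t\qquad(z\in\overline{\mathbb D}).\tag{4-2}$$

For $u\in\mathbb C\cup\{\infty\}$, let $\Pi_u$ be the orthogonal projection whose kernel is spanned by
$$\Psi_0(\eta)(1,-u)^{\mathsf T}\ \propto\ (\lambda_0+u,\ 1-u\lambda_0)^{\mathsf T}.$$
Define the Darboux factor $\Lambda_u=\mathbf 1+\frac{\eta-\bar\eta}{z-\eta}\Pi_u$, the matrices
$$V_u^+=\operatorname{diag}(e^{i\psi},1)\,\Lambda_u\Psi_0\operatorname{diag}(\Delta_1,\Delta_2)\Psi_0^{-1},$$
$$V_\ell^-=\operatorname{diag}(1,e^{i\psi})\,\Lambda_{1/\ell}\Psi_0\operatorname{diag}(\Delta_2,\Delta_1)\Psi_0^{-1},$$
and the function
$$\mathcal B(u)=b+4i\,\Im\eta\;\frac{(\lambda_0+u)\,\overline{(1-u\lambda_0)}}{|\lambda_0+u|^2+|1-u\lambda_0|^2}.\tag{4-3}$$
This is the profile of a one-fold Darboux transform of a plane wave, that is, of a Tajiri–Watanabe breather [TW].

**Lemma 4.1.** *The matrices $V_u^+,V_\ell^-$ are rational and symmetric. They have determinant one, tend to $\mathbf 1$, and have poles only at $\eta,\bar\eta$. The products*
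$$V_u^+\Psi_0\begin{bmatrix}1&0\\-uD&1\end{bmatrix},\qquad V_\ell^-\Psi_0\begin{bmatrix}1&-\ell D\\0&1\end{bmatrix}\tag{4-4}$$
*are analytic in $\mathbb D$. For $|u|,|\ell|\le1$ we have $V_u^+=\mathbf 1+\mathcal O(u)$ and $V_\ell^-=\mathbf 1+\mathcal O(\ell)$ outside $\mathbb D$ and its mirror image. Finally,*
$$\langle V_u^+\rangle=e^{i\psi}\mathcal B(u)-b,\qquad\langle V_\ell^-\rangle=e^{-i\psi}\mathcal B(1/\ell)-b,\tag{4-5}$$
$$\mathcal B(u)=be^{-i\psi}+\mathcal O(u/t),\qquad\mathcal B(1/\ell)=be^{i\psi}+\mathcal O(\ell/t).\tag{4-6}$$

**Proof.** The matrix $\Psi_0\operatorname{diag}(\Delta_1,\Delta_2)\Psi_0^{-1}$ has no jump on $\gamma_m$. Its singularities at $\alpha,\bar\alpha$ are at most inverse square roots, so they are removable. All factors are symmetric, and $\det\Lambda_u=(z-\bar\eta)/(z-\eta)$. This gives the first assertions.

Up to a constant left factor, the columns of the first product in (4-4) are
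$$\Delta_1\Lambda_u\Psi_0(1,-u)^{\mathsf T},\qquad\Delta_2\Lambda_u\Psi_0(0,1)^{\mathsf T}.$$
The first is regular by the choice of $\Pi_u$, and the second because $\Delta_2(\eta)=0$. The other product is treated in the same way.

In particular $V_0^\pm$ are regular at $\eta$, and by symmetry at $\bar\eta$. Hence $V_0^\pm=\mathbf 1$. It follows that $V_u^+$ and $V_\ell^-$ are constant unitary conjugates of $\Lambda_u\Lambda_0^{-1}$ and $\Lambda_{1/\ell}\Lambda_\infty^{-1}$. Since $\Psi_0(\eta)^{\pm1}$ are bounded, $\Pi_u-\Pi_0=\mathcal O(u)$ and $\Pi_{1/\ell}-\Pi_\infty=\mathcal O(\ell)$. This gives the bounds. Expansion at infinity gives (4-5) and (4-6). **Q.E.D.**

### 4.2 Local parametrix

In $\mathbb D$ define $\zeta$ by $2i(h-S)/\varepsilon=-\zeta^2$, with $\zeta$ real and increasing along $\gamma$. Put $\omega=e^{2iS/\varepsilon}$. The jump of $Y$ in $\mathbb D$ is lower triangular, with off-diagonal entry $\omega e^{-\zeta^2}$.

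The function $\chi=\zeta D$ is analytic in $\mathbb D$, and $|\chi|\asymp T^{-1/2}$ by (G3) and (4-2). Define
$$\tau_k=\frac{i\,k!}{2^{k+1}\sqrt\pi}\,\frac{e^{2iS/\varepsilon}}{\chi(\eta)^{2k+1}},\qquad\chi(\eta)=d\sqrt{\frac{-ih''(\eta)}\varepsilon},\tag{4-7}$$
where the square root is $\zeta'(\eta)$. Then $|\tau_{k+1}/\tau_k|\asymp T$ for $k\le N$, and $|\tau_N|\le CT^{1/2}$ by (4-1).

Let $K\le N$ be the least index with $|\tau_K|\le1$. Put $u=\tau_K$ and $\ell=1/\tau_{K-1}$, with $\ell=0$ if $K=0$. Then
$$|u|\le1,\qquad|\ell|\le1,\qquad|u\ell|\le CT.\tag{4-8}$$

Let $H_k$ be the monic Hermite polynomials. Their squared norms are $n_k=k!\sqrt\pi/2^k$. Put
$$\widehat H_k(\zeta)=\frac1{2\pi i}\int_{\mathbb R}\frac{H_k(s)e^{-s^2}ds}{s-\zeta},\qquad P=\begin{bmatrix}-\frac{2\pi i}{n_{K-1}}\widehat H_{K-1}&-\frac{2\pi i}{\omega n_{K-1}}H_{K-1}\\[3pt]\omega\widehat H_K&H_K\end{bmatrix}.$$
If $K=0$, the first row is replaced by $(1,0)$. The matrix $P$ has determinant one and the same jump as $Y$ in $\mathbb D$.

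By orthogonality and parity,
$$H_k=\zeta^k(1+\mathcal O(\zeta^{-2})),\qquad\widehat H_k=-\frac{n_k}{2\pi i}\zeta^{-k-1}(1+\mathcal O(\zeta^{-2})).$$
On $\partial\mathbb D$ we have $\zeta^{-2}=\mathcal O(T)$ and $|D|\asymp1$. Together with (4-8), this gives
$$\chi^{K\sigma_3}P=(\mathbf 1+\mathcal O(T))\begin{bmatrix}1&0\\\tilde u&1\end{bmatrix}\begin{bmatrix}1&\tilde\ell\\0&1\end{bmatrix}D^{K\sigma_3}\quad\text{on }\partial\mathbb D,\tag{4-9}$$
where
$$\tilde u=uD\Big(\frac{\chi(\eta)}\chi\Big)^{2K+1},\qquad\tilde\ell=\ell D\Big(\frac\chi{\chi(\eta)}\Big)^{2K-1}.$$
The differences $\tilde u-uD$ and $\tilde\ell-\ell D$ are analytic in $\mathbb D$.

### 4.3 Approximate solution and error analysis

In [BT1] only the larger of the two triangular factors in (4-9) is removed, which leaves the error $\mathcal O(\sqrt\varepsilon)$. We remove both. This is possible because, by (4-8), the two corrections commute up to $\mathcal O(T)$.

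**Proposition 4.1.** *In the strip (4-1), for small $T$,*
$$\langle Y\rangle=e^{2iK\psi}\big[b+\langle V_u^+\rangle+\langle V_\ell^-\rangle\big]+\mathcal O(\varepsilon).$$

**Proof.** Put
$$J^+=\Psi_0\begin{bmatrix}1&0\\\tilde u&1\end{bmatrix}\Psi_0^{-1},\qquad J^-=\Psi_0\begin{bmatrix}1&\tilde\ell\\0&1\end{bmatrix}\Psi_0^{-1}.$$
By Lemma 4.1, the matrices $E^+=V_u^+(J^+)^{-1}$ and $E^-=V_\ell^-(J^-)^{-1}$ are analytic in $\mathbb D$. On $\partial\mathbb D$ we have $J^+=\mathbf 1+\mathcal O(u)$ and $E^-=\mathbf 1+\mathcal O(\ell)$. Hence
$$E^+E^-J^+J^-=E^+J^+E^-J^-+\mathcal O(u\ell)=V_u^+V_\ell^-+\mathcal O(T).\tag{4-10}$$

The matrix
$$\mathcal R=e^{iK\psi\sigma_3}V_u^+V_\ell^-\,\Psi_0D^{K\sigma_3}\Psi_0^{-1}$$
is rational and symmetric, and it tends to $\mathbf 1$. By the maximum principle it is bounded outside the disks at $\eta,\bar\eta$. Define
$$\widetilde Y=\begin{cases}\mathcal RY^0&\text{outside these disks},\\e^{iK\psi\sigma_3}E^+E^-\Psi_0\,\chi^{K\sigma_3}P&\text{in }\mathbb D,\end{cases}$$
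and extend it by symmetry to the disk at $\bar\eta$.

The error matrix $\mathcal E=Y\widetilde Y^{-1}$ has no jump inside the disks, and none on $\gamma_0\cup\bar\gamma_0$. Two kinds of jump remain.

- On the circles, which have length $\mathcal O(1/t)$, the jump is $\mathbf 1+\mathcal O(T)$. This follows from (4-9), (4-10), Prop. 3.1 and $\varepsilon\le CT$.
- On $\gamma_1\setminus\mathbb D$ and its mirror image, the jump is $\mathbf 1+\mathcal O(|e^{2ih/\varepsilon}|)$. Near $z_1$ it involves only the second column of $Y^0$, which is bounded. Since $|z-\eta|\ge c/t$, conditions (G3) and (4-1) give, for small $T$,
$$|e^{2ih/\varepsilon}|\le T^{-N}e^{-2c|z-\eta|/\varepsilon}\le e^{-c|z-\eta|/\varepsilon}.$$

Lemma 2.2 applies with $\nu=\mathcal O(T/t+\varepsilon)=\mathcal O(\varepsilon)$. Therefore
$$\langle Y\rangle=\langle\mathcal R\rangle+\langle Y^0\rangle+\mathcal O(\varepsilon)=\langle\mathcal R\Psi_0\rangle+\mathcal O(\varepsilon),$$
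which is the assertion. **Q.E.D.**

## 5. The model solution for $\varepsilon t$ of order one

When $T\asymp1$, the saddle lies at distance $\mathcal O(\varepsilon)$ from the real axis, and the construction of Section 4 has no small parameter left. Its place is taken by the following solution.

**Definition 5.1.** For $X\in\mathbb R$ and $T>0$, let $Q(X,T)=q[\rho_Q]$, where
$$\rho_Q(\xi)=e^{2\xi+2iX\xi+4iT\xi^2}.$$
The contour is $\mathcal L=(-\infty,\xi_0]\cup(\xi_0+e^{i\pi/4}\mathbb R_+)$, with $\xi_0=-X/(4T)$.

By Lemma 2.1, $Q$ exists and does not depend on the position of the corner $\xi_0$. The standard dressing argument shows that it solves (1-1) with $\varepsilon=1$. Its reflection coefficient is the growing exponential $e^{2\xi}$.

Let $\mathcal K_T$ be the operator on $L^2(\mathbb R_+)$ with kernel
$$\mathcal K_T(u,v)=\sqrt{T/\pi}\;e^{-u-v-2iTuv}.$$

**Theorem 5.1.** *For each $T>0$ the singular values $s_0>s_1>\dots>0$ of $\mathcal K_T$ are simple. There is an orthonormal basis with $\mathcal K_T\bar\phi_k=s_k\phi_k$, and $\phi_k(0)^2=2e^{-i\vartheta_k(T)}$ with real $\vartheta_k$. For all $X$,*
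$$Q(X,T)=\frac{e^{i(X^2-1)/(4T)-3\pi i/4}}{2T}\sum_{k\ge0}e^{i\vartheta_k}\operatorname{sech}\Big(\frac X{2T}-\ln s_k\Big),\tag{5-1}$$
$$|Q(X,T)|^2=\frac1{4T^2}\sum_{k\ge0}\operatorname{sech}^2\Big(\frac X{2T}-\ln s_k\Big).\tag{5-2}$$
*As $T\to0$ with $k$ fixed,*
$$s_k=\frac{k!\,T^{k+1/2}}{2^{k+1}\sqrt\pi}\,(1+\mathcal O(T)).\tag{5-3}$$
*As $T\to\infty$, uniformly for bounded $X/T$,*
$$|Q|^2=\frac{1+o(1)}{4\pi T}\ln\big(1+e^{-X/T}\big).\tag{5-4}$$

The proof is in App. A.

## 6. Asymptotics of the NLS solution

**Theorem 6.1.** *Assume (A1)–(A4). For every $N$ there is $T_0>0$ such that, uniformly in the strip (4-1) with $T\le T_0$,*
$$q(x,t,\varepsilon)=e^{4ig_\infty/\varepsilon}\Big[b+\sum_{k=0}^Ne^{i(2k+1)\psi}\big(\mathcal B(\tau_k)-be^{-i\psi}\big)\Big]+\mathcal O(\varepsilon).\tag{6-1}$$
*Here $\mathcal B$ and $\tau_k$ are given by (4-3) and (4-7). The constant in the error does not depend on $t$.*

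**Theorem 6.2.** *Assume (A1)–(A4), and fix any $T_1,M>0$. As $\varepsilon\to0$, uniformly for $T\ge T_1$ and $|X|\le MT$,*
$$q(x,t,\varepsilon)=\frac\varepsilon m\,e^{i\Theta}Q(X,T)+\mathcal O(\varepsilon^2),\qquad\Theta=\frac2\varepsilon\big(f_0(\mu_-)-x\mu_--2t\mu_-^2\big).\tag{6-2}$$

With $T_1<T_0$ the two time ranges overlap, so together they cover the branch for all times.

**Corollary 6.1.** *Formula (6-2), with $f_0$ given by (2-1), also holds for the solution of (1-1) with*
$$q(x,0)=\operatorname{sech}x\;e^{-2i\ln\cosh x/\varepsilon}.$$

The proofs are in App. A.

### 6.1 Discussion

**Height of the ripples.** Where $|\tau_k|\asymp1$, Theorem 6.1 and (4-6) give
$$|q|=|\mathcal B(\tau_k)|+\mathcal O(\varepsilon).$$
The fraction in (4-3) has modulus at most $\frac12$, and it equals $-i/2$ only for $u=-i$. Thus every ripple has height $b+2\Im\eta+\mathcal O(\varepsilon)$, reached where $\tau_k=-i$. For large $t$ this height is $\frac m{2t}(1+\mathcal O(t^{-1}+T))$, for every fixed $k$.

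**Comparison with the iterated limit.** In [BT1] the strip is parametrized by $\Im S=\frac\varkappa2\varepsilon\ln\varepsilon$. The correction at $\varkappa=k+\frac12$ is found there to decay like $t^{-k-3/2}$. By (4-7), however, $|\tau_k|\asymp\varepsilon^{-\varkappa}(\varepsilon t)^{k+1/2}$. The crest therefore lies at
$$\varkappa=\Big(k+\frac12\Big)\frac{\ln(\varepsilon t)}{\ln\varepsilon}+\mathcal O\Big(\frac1{|\ln\varepsilon|}\Big).$$
It drifts away from the half-integer. The rate $t^{-k-3/2}$ describes the flank of the ripple, while its height decays like $1/t$.

**The fate of the ripples.** By (5-2), the ripples remain exact components of $|Q|^2$ for all $T$. For small $T$, formula (5-3) shows that their spacing exceeds their width by a factor of order $|\ln T|$. For large $T$ they overlap. In the range $\varepsilon^{-1}\ll t\ll\varepsilon^{-3}$, with $X/T$ bounded, formulas (5-4) and (6-2) give the Zakharov–Manakov law
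$$|q|^2\sim\frac\varepsilon{4\pi t}\ln\big(1+|r_0(-x/4t)|^2\big).$$
For still larger $t$, (6-2) remains true, but its error bound is no longer smaller than its leading term.

## Appendix A. Proofs

### A.1 Proof of Lemma 2.1

Define $L:L^2(\mathbb R_+)\to L^2(\gamma,|dz|)$ by
$$(L\varphi)(z)=\frac{\sigma(z)}{\sqrt{2\pi}}\int_0^\infty e^{ipz}\varphi(p)\,dp.$$
The Carleson embedding theorem gives $\|L\|\le C\|\sigma\|_\infty$. We have
$$\mathbf H=L^{\mathsf T}L,\qquad\mathbf H^*=L^*\bar L,\qquad L^{\mathsf T}\sigma=\sqrt{2\pi}F.$$
The operator $A=LL^*$ has kernel $\sigma(z)\overline{\sigma(z')}/(2\pi i(\bar z'-z))$, understood as a boundary value on real parts of $\gamma$.

By the Plemelj formula, Problem 2.1 is equivalent to the representation
$$\Gamma e_1=e_1+\frac1{2\pi i}\int_\gamma\frac{\sigma u\,|ds|}{s-z},\qquad\Gamma e_2=e_2+\frac1{2\pi i}\int_\gamma\frac{\bar\sigma v\,|ds|}{\bar s-z},$$
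where the vector functions $u,v$ solve
$$u=\sigma e_2+Av,\qquad v=\bar\sigma e_1-\bar Au .$$
Since $A\bar A=L\mathbf H^*L^{\mathsf T}$,
$$(1+A\bar A)^{-1}=1-L(1+\mathbf H^*\mathbf H)^{-1}\mathbf H^*L^{\mathsf T}.\tag{A.1}$$
This operator has norm at most $1+\frac12\|L\|^2$. So the solution exists and is unique, with $\|u\|_2,\|v\|_2\le C\|\sigma\|_2$. This proves 1. The determinant is one by Liouville's theorem, and symmetry follows from uniqueness.

Expansion at infinity gives
$$\overline{q[\rho]}=\frac i\pi\big(\sigma,(1+A\bar A)^{-1}\sigma\big),\qquad\lim z(\Gamma_{11}-1)=\frac i{2\pi}\big(\sigma,A(1+\bar AA)^{-1}\bar\sigma\big).\tag{A.2}$$
Statement 2 follows from (A.1) and the identity $A(1+\bar AA)^{-1}=L(1+\mathbf H^*\mathbf H)^{-1}L^*$.

Statement 3 follows from (A.2), the resolvent identity, and $\|A-A'\|\le C\|\sigma-\sigma'\|_\infty$.

In statement 4, the off-diagonal blocks of $A$ have Hilbert–Schmidt norm at most $C\|\rho\|_1$. Removing them changes the first expression in (A.2) by at most $C\|\rho\|_1^2$, and turns it into $\overline{q[\rho_-]}+\overline{q[\rho_+]}$. **Q.E.D.**

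### A.2 Proof of Lemma 2.2

Let $C_\pm$ be the Cauchy boundary operators and $C_W\mu=C_-(\mu(W-\mathbf 1))$.

First take $\Sigma=\mathbb R$, and let the row vector $\mu$ satisfy $(1-C_W)\mu=\varphi$. With $n_\pm=C_\pm(\mu(W-\mathbf 1))$ we have $\mu=\varphi+n_-$ and $\mu W=\varphi+n_+$. The two Hardy spaces are orthogonal, so
$$c\|\mu\|_2^2\le\int\mu W\mu^*=\int\varphi\mu^*+\int n_+\varphi^*\le C\|\varphi\|_2\|\mu\|_2 .$$
The same bound holds along the segment from $\mathbf 1$ to $W$. By the method of continuity, $1-C_W$ has a uniformly bounded inverse.

Adding contours on which $W=\mathbf 1$ makes the operator block triangular and preserves this property. So does a small $L^\infty$ perturbation of $W$.

Hence the solution of $(1-C_W)\mu=\mathbf 1$ satisfies $\|\mu-\mathbf 1\|_2\le C\|W-\mathbf 1\|_2$. The matrix $\mathcal E-\mathbf 1$ is the Cauchy transform of $\mu(W-\mathbf 1)$, whose $L^1$ norm is at most $C\nu$. **Q.E.D.**

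### A.3 Proof of Lemma 3.1

For all $x,t$ and small $y>0$, (A3) gives
$$-\Im f(\mu_++iy)=y\big[x+4\mu_+t-f_1'(\mu_+)+\kappa_0\ln y+\mathcal O(y)\big].\tag{A.3}$$
We shift $z$ so that $\mu_+=0$. This replaces $x$ by $x+4\mu_+t\asymp t$ and adds a real constant to $f$.

*Construction of $g$.* For real $\beta,\theta\in[-\frac14,\frac14]$, put
$$b=2\exp\Big(\beta-1-\frac{x-f_1'(0)}{\kappa_0}\Big),\qquad\alpha=b(\theta+i).$$
Take $\gamma_m=[\bar\alpha,0]\cup[0,\alpha]$. The function $\ln(z/\lambda)$ is analytic off $\gamma_m$, and equals $\ln(b/2)+\mathcal O(b/z)$ for $|z|\ge2b$. Define
$$U=f_1-xz-2tz^2-z\kappa(z)\ln\frac z\lambda,\qquad\varphi(z)=-\frac1{2\pi i}\oint_{|s|=\delta}\frac{U(s)\,ds}{R(s)(s-z)},$$
and set $2g=U+R\varphi$ for $|z|<\delta$.

In the annulus $2b<|z|<\delta$, the function $2g/R$ is the principal part of the Laurent series of $U/R$. So $g$ extends to a bounded, Schwarz-symmetric function that is analytic off $\gamma_m$. By (A3),
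$$h=z\kappa(z)\ln(-i\lambda)+R\varphi .$$
Both terms change sign across $\gamma_m$.

The quotient $h/R$ is analytic at $\alpha$, with value $\varphi(\alpha)-i\alpha\kappa(\alpha)/b$. The endpoint condition requires this value to vanish. Evaluating the integral for $|z|\le\delta/2$ gives
$$\varphi(z)=\kappa_0(\beta-1)+\mathcal O\big(t(b+|z|)\big).$$
So the endpoint condition reads $\beta-i\theta=\mathcal O(bt)$. The derivatives of the right-hand side in $\beta,\theta$ are also $\mathcal O(bt)$. By contraction there is a unique solution, and $\beta,\theta=\mathcal O(bt)$.

On $|z|=2b$ the formulas above give $2g-f_1(0)=\mathcal O(b)$. The Schwarz lemma then yields (3-1). From (A.3) and the value of $b$,
$$-\Im f(iy)\ge\kappa_0y\big[\ln(y/b)-1\big],\qquad0<y\le\delta.\tag{A.4}$$

*Signs near $\mu_+$.* As $t\to\infty$,
$$\frac{h(bs)}{\kappa_0b}\to h_\infty(s)=s\ln(-i\lambda_\infty)-\sqrt{s^2+1},\qquad\lambda_\infty=s+\sqrt{s^2+1}.$$
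The convergence is locally uniform in $\overline{\mathbb C_+}\setminus[0,i]$. The analytic function $h/R$ also converges near $s=i$. Since $h_\infty'=\ln(-i\lambda_\infty)$ vanishes like a square root at $i$, (G1) follows.

We have $\Im h_\infty=0$ on both sides of $[0,i]$. Its horizontal derivative is $\arg\lambda_\infty-\pi/2$, which is negative in the first quadrant and positive in the second. Hence $\Im h_\infty<0$ for $0\le\Im s\le1$ and $\Re s\neq0$. We draw the lens boundaries in this set.

For $y>1$ we have $\Im h_\infty(iy)=\int_1^y\operatorname{arcosh}y'\,dy'>0$. We therefore join $\alpha$ to $2ib$ and continue vertically to $z_1=i\delta$. The convergence above gives (G2) for $|z|\le C'b$, with any fixed $C'$. For $|z|\ge C'b$ and large $C'$, it follows from (A.4) and (3-1).

*The saddle.* In a fixed neighborhood of $\mu_-$,
$$h(z)=2g_\infty-f(\mu_-)+m(X-i)(z-\mu_-)+2t(z-\mu_-)^2+\mathcal O\big((z-\mu_-)^2\big)+\mathcal O(b^2),$$
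with analytic remainders. The constant $2g_\infty-f(\mu_-)$ is real. This gives (3-2) and
$$h-S=2t(z-\eta)^2\big(1+\mathcal O(1/t)\big).$$

Let $\gamma_1$ consist of three pieces.

- The real half-line up to $\Re\eta-\Im\eta\le\mu_--c/t$. Here $\Im h\ge c|z-\eta|$ by (A1).
- The line of slope one through $\eta$, up to height $\delta$. Here $\Im(h-S)\ge t|z-\eta|^2$. Near $\mathbb D$ we deform it slightly onto the steepest descent path.
- The horizontal segment to $z_1$. Here $\Im h\ge ct$.

This proves (G3) and (G4). **Q.E.D.**

### A.4 Proof of Thm. 5.1

*Singular vectors.* The operator $G=\mathcal K_T\mathcal K_T^*$ has kernel
$$G(u,v)=\frac T{2\pi}\,\frac{e^{-u-v}}{1+iT(u-v)},\qquad(\partial_u+\partial_v)G=-2G.$$
It is injective, because the Fourier transform of a nonzero $L^2$ function on a half-line cannot vanish on an interval.

Let $G\phi=s^2\phi$. Then $\phi$ is smooth and its derivatives decay exponentially. Differentiation and integration by parts give
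$$s^2\phi'=-2s^2\phi+G\phi'+G(\cdot,0)\phi(0).$$
Taking the Hermitian product with $\phi$ yields
$$|\phi(0)|^2=2\|\phi\|_2^2 .$$
So no eigenfunction vanishes at $0$, and every eigenvalue is simple.

The antilinear map $\phi\mapsto\mathcal K_T\bar\phi$ has square $G$, so it preserves each eigenline. We choose the phases so that $\mathcal K_T\bar\phi_k=s_k\phi_k$. Then
$$\mathcal K_T(u,v)=\sum_ks_k\phi_k(u)\phi_k(v).\tag{A.5}$$

This series converges uniformly. Indeed, the kernel is the restriction of a Schwartz function, so $s_k$ decays faster than any power of $k$. Also $\|\phi_k''\|_2\le C_T/s_k$, and interpolation gives $\|\phi_k\|_\infty^2\le C_Ts_k^{-1/2}$.

*The two sums.* For $\rho_Q$, a Gaussian integral gives
$$F(p)=\frac{e^{i\pi/4}}{4\sqrt{\pi T}}\exp\Big(-\frac{i(p+2X-2i)^2}{16T}\Big).$$
Put $\Phi=\frac\pi4+\frac{1-X^2}{4T}$. By (A.5),
$$F(p+p')=\sum_k\tilde s_k\,w_k(p)w_k(p'),\qquad\tilde s_k=s_ke^{-X/2T},$$
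with the orthonormal functions
$$w_k(p)=\frac{e^{i\Phi/2-i(p^2+4Xp)/(16T)}}{2\sqrt T}\,\phi_k\Big(\frac p{4T}\Big).$$
Here $w_k(0)^2=e^{i\Phi-i\vartheta_k}/(2T)$. Statement 2 of Lemma 2.1 becomes
$$\bar Q=2i\sum_k\frac{\tilde s_k\,w_k(0)^2}{1+\tilde s_k^2},\qquad\lim\xi(\Gamma_{11}-1)=\frac i{2T}\sum_k\frac{\tilde s_k^2}{1+\tilde s_k^2}.$$
The first identity is (5-1).

The Zakharov–Shabat equation is
$$\Gamma_X=-i\xi[\sigma_3,\Gamma]-i\begin{bmatrix}0&Q\\\bar Q&0\end{bmatrix}\Gamma .$$
At order $1/\xi$ it gives $|Q|^2=2i\,\partial_X\lim\xi(\Gamma_{11}-1)$. So the second identity yields (5-2).

*Small $T$.* Put $y_j=u^je^{-u}$. For any $n$, Taylor's formula gives, in operator norm,
$$\mathcal K_T=\sqrt{T/\pi}\,\Big[\sum_{j\le n}\frac{(-2iT)^j}{j!}\,y_j\otimes y_j+\mathcal O(T^{n+1})\Big].$$
The norm of the $(k+1)$-th exterior power of $\mathcal K_T$ is $s_0\cdots s_k$. For large $n$, the term with indices $0,\dots,k$ dominates this power, and all other terms are smaller by a factor $\mathcal O(T)$.

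The norms of the monic Laguerre polynomials give
$$\|y_0\wedge\dots\wedge y_k\|^2=\prod_{j\le k}\frac{j!^2}{2^{2j+1}}.$$
Therefore
$$s_0\cdots s_k=(1+\mathcal O(T))\prod_{j\le k}\frac{j!\,T^{j+1/2}}{2^{j+1}\sqrt\pi},$$
which implies (5-3).

*Large $T$.* We use the usual moment argument for Szegő-type theorems. On $L^2(\mathbb R)$, let $B_1$ be multiplication by $e^{-2u}1_{u>0}$. Let $B_2$ be its conjugate by the unitary operator with kernel $\sqrt{T/\pi}\,e^{-2iTuv}$. Then $G=B_1^{1/2}B_2B_1^{1/2}$, so $0\le G\le1$ and $\operatorname{tr}G=T/(4\pi)$.

From the kernels, $\|B_1B_2\|_{HS}=\mathcal O(\sqrt T)$. Continuity of translations in $L^2$ gives $\|[B_1,B_2]\|_{HS}=o(\sqrt T)$. For $n\ge2$ we can therefore reorder the factors in $\operatorname{tr}(B_1B_2)^n$ at a cost $o(T)$, and
$$\operatorname{tr}G^n=\frac T\pi\iint_{\mathbb R_+^2}e^{-2n(u+v)}du\,dv+o(T).$$

By polynomial approximation, the corresponding formula holds for $\operatorname{tr}\varphi(G)$ whenever $\varphi(s)/s$ is continuous on $[0,1]$. It is uniform over compact families of such functions. Take
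$$\varphi(s)=\frac{4e^{-X/T}s}{(1+e^{-X/T}s)^2}.$$
Then $|Q|^2=\operatorname{tr}\varphi(G)/(4T^2)$ by (5-2), and $\iint\varphi(e^{-2u-2v})\,du\,dv=\ln(1+e^{-X/T})$. This gives (5-4). **Q.E.D.**

### A.5 Proof of Thm. 6.1

For $k>K$ we have $|\tau_k|\le CT$, and for $k<K-1$ we have $|1/\tau_k|\le CT$. By (4-6), we may replace $\mathcal B(\tau_k)$ by $be^{-i\psi}$ in the first case and by $be^{i\psi}$ in the second. The error is $\mathcal O(T/t)=\mathcal O(\varepsilon)$.

We also have the telescoping identity
$$b+\sum_{k<K}e^{i(2k+1)\psi}\big(be^{i\psi}-be^{-i\psi}\big)=be^{2iK\psi}.$$
With (4-5), it shows that the bracket in (6-1) equals
$$e^{2iK\psi}\big[b+\langle V_u^+\rangle+\langle V_\ell^-\rangle\big]+\mathcal O(\varepsilon).$$
Proposition 4.1 completes the proof. **Q.E.D.**

### A.6 Proof of Thm. 6.2

Here $t\ge c/\varepsilon$, $|\xi_0|\le M/4$ and $x+4\mu_+t\asymp t$. Put $z=\mu_-+\varepsilon\xi/m$.

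Let $\gamma$ follow the image of $\mathcal L$ until its slanted ray reaches distance $\delta$ from $\mu_-$. From there it runs horizontally to $\Re z=\mu_+$, descends to $\mu_+$, and continues along $\mathbb R$. Let $\rho_-$ be the restriction of $\rho$ to $|z-\mu_-|\le\delta$. Let $\rho_+$ be its restriction to the last two pieces. On the rest of $\gamma$, $\rho$ is $\mathcal O(e^{-c/\varepsilon})$ in $L^1\cap L^\infty$.

*The part near $\mu_-$.* On the real half-line of $\mathcal L$ we have $|\rho_Q|=e^{2\xi}$. On the ray $\xi=\xi_0+e^{i\pi/4}s$ we have $|\rho_Q|=e^{2\xi_0+\sqrt2s-4Ts^2}$. So $|\rho_Q|\le Ce^{-2|\xi|}$ on $\mathcal L$, uniformly for $T\ge T_1$. By (A2),
$$\rho_-=e^{-i\Theta}\rho_Q\,e^{\mathcal O(\varepsilon\xi^2)}.$$
For small $\delta$, the square roots of $\rho_-$ and $e^{-i\Theta}\rho_Q$ therefore differ by at most $C\varepsilon(1+|\xi|^2)e^{-|\xi|/2}$. In the variable $z$, this difference is $\mathcal O(\varepsilon)$ in $L^\infty$ and $\mathcal O(\varepsilon^{3/2})$ in $L^2$. Statement 3 of Lemma 2.1, with $\beta=C\sqrt\varepsilon$, gives
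$$q[\rho_-]=\frac\varepsilon me^{i\Theta}Q+\mathcal O(\varepsilon^2).$$

*The part near $\mu_+$.* Fix a small $c'>0$. For $y\ge e^{-c't}$, the bracket in (A.3) is at least $ct$. For smaller $y$, both $y|\ln y|/\varepsilon$ and $ty/\varepsilon$ are bounded. Hence
$$|\rho(\mu_++iy)|\le Ce^{-cty/\varepsilon}.$$
On $(\mu_+,\infty)$, the phase $pz+2(xz+2tz^2)/\varepsilon$ has a monotone derivative, which is at least $p+ct/\varepsilon$. By (A4), $r_0$ has uniformly bounded variation there. One integration by parts shows that the function $F$ of $\rho_+$ satisfies
$$|F(p)|\le\frac C{p+t/\varepsilon}.$$
By statement 2 of Lemma 2.1,
$$|q[\rho_+]|\le2|F(0)|+\|F\|_2^2\le C\varepsilon/t\le C\varepsilon^2 .$$

*Conclusion.* We have shown that $\|\rho\|_\infty\le C$ and $\|\rho\|_1\le C\varepsilon$. Statement 3 of Lemma 2.1 removes the exponentially small part. Statement 4 then gives $q=q[\rho_-]+q[\rho_+]+\mathcal O(\varepsilon^2)$. **Q.E.D.**

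### A.7 Proof of Cor. 6.1

By [TV1, TVZ1], this potential has no discrete spectrum, and
$$r_0(z)=i\varepsilon\,2^{-2i/\varepsilon}\,\frac{\boldsymbol\Gamma\big(\frac12+\frac{i(z-1)}\varepsilon\big)\,\boldsymbol\Gamma\big(\frac12-\frac{iz}\varepsilon\big)^2}{\boldsymbol\Gamma\big(\frac12-\frac{i(z-1)}\varepsilon\big)\,\boldsymbol\Gamma\big(-\frac i\varepsilon\big)^2},$$
where $\boldsymbol\Gamma$ is Euler's function. The reflection formula and Stirling's formula give
$$r_0(z)=\frac{e^{-2if_0(z)/\varepsilon}}{1+e^{2\pi(z-1)/\varepsilon}}\,w(z).$$
Here $w$ is uniformly bounded in $\overline{\mathbb C_+}$ and equals $1+\mathcal O(\varepsilon)$ near $-1$. So the estimates for $\rho_-$ in A.6 are unchanged.

The poles of $r_0$ in $\mathbb C_+$ are $1+i\varepsilon(n+\frac12)$, $n\ge0$. We let $\gamma$ descend along $\Re z=1-\varepsilon$ to height $\varepsilon/4$, and then run horizontally to $+\infty$, below all the poles. On these two pieces $|f_0'|\le C|\ln\varepsilon|$, and hence
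$$|\rho|\le C\exp\Big(-\frac{(ct-C|\ln\varepsilon|)\,\Im z+\pi(\Re z-1)}\varepsilon\Big).$$
Since $t\ge c/\varepsilon$, this is $\mathcal O(e^{-c/\varepsilon})$ in $L^1\cap L^\infty$. By Lemma 2.1, $q=q[\rho_-]+\mathcal O(\varepsilon^2)$. **Q.E.D.**

## References

[BJM] M. Borghese, R. Jenkins, K. McLaughlin, *Long time asymptotic behavior of the focusing nonlinear Schrödinger equation*, Ann. Inst. H. Poincaré C 35 (2018).

[BL] M. Bertola, S. Y. Lee, *First colonization of a spectral outpost in random matrix theory*, Constr. Approx. 30 (2009).

[BT1] M. Bertola, A. Tovbis, *Universality in the profile of the semiclassical limit solutions to the focusing nonlinear Schrödinger equation at the first breaking curve*, IMRN (2010); arXiv:0909.3264.

[BT2] M. Bertola, A. Tovbis, *Universality for the focusing nonlinear Schrödinger equation at the gradient catastrophe point: rational breathers and poles of the tritronquée solution to Painlevé I*, Comm. Pure Appl. Math. 66 (2013).

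[C] T. Claeys, *Birth of a cut in unitary random matrix ensembles*, IMRN (2008).

[CG] T. Claeys, T. Grava, *Solitonic asymptotics for the Korteweg–de Vries equation in the small dispersion limit*, SIAM J. Math. Anal. 42 (2010).

[D] G. David, *Opérateurs intégraux singuliers sur certaines courbes du plan complexe*, Ann. Sci. École Norm. Sup. 17 (1984).

[DKMVZ] P. Deift, T. Kriecherbauer, K. McLaughlin, S. Venakides, X. Zhou, *Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory*, Comm. Pure Appl. Math. 52 (1999).

[DMSW] A. Doikou, S. Malham, I. Stylianidis, A. Wiese, *Applications of Grassmannian flows to integrable systems*, arXiv:1905.05035.

[DZ] P. Deift, X. Zhou, *Long-time asymptotics for solutions of the NLS equation with initial data in a weighted Sobolev space*, Comm. Pure Appl. Math. 56 (2003).

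[E] B. Eynard, *Universal distribution of random matrix eigenvalues near the "birth of a cut" transition*, J. Stat. Mech. (2006).

[GG] P. Gérard, S. Grellier, *The cubic Szegő equation and Hankel operators*, Astérisque 389 (2017).

[K] E. Khruslov, *Asymptotics of the solution of the Cauchy problem for the Korteweg–de Vries equation with initial data of step type*, Mat. Sb. 99 (1976).

[KMM] S. Kamvissis, K. McLaughlin, P. Miller, *Semiclassical soliton ensembles for the focusing nonlinear Schrödinger equation*, Ann. of Math. Studies 154 (2003).

[M] M. Y. Mo, *The Riemann–Hilbert approach to double scaling limit of random matrix eigenvalues near the "birth of a cut" transition*, IMRN (2008).

[TV1] A. Tovbis, S. Venakides, *The eigenvalue problem for the focusing nonlinear Schrödinger equation: new solvable cases*, Physica D 146 (2000).

[TV2] A. Tovbis, S. Venakides, *Semiclassical limit of the scattering transform for the focusing nonlinear Schrödinger equation*, arXiv:0903.2648.

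[TVZ1] A. Tovbis, S. Venakides, X. Zhou, *On semiclassical (zero dispersion limit) solutions of the focusing nonlinear Schrödinger equation*, Comm. Pure Appl. Math. 57 (2004).

[TVZ2] A. Tovbis, S. Venakides, X. Zhou, *On the long-time limit of semiclassical (zero dispersion limit) solutions of the focusing nonlinear Schrödinger equation: pure radiation case*, Comm. Pure Appl. Math. 59 (2006).

[TVZ3] A. Tovbis, S. Venakides, X. Zhou, *Semiclassical focusing nonlinear Schrödinger equation I: inverse scattering map and its evolution for radiative initial data*, IMRN (2007).

[TW] M. Tajiri, Y. Watanabe, *Breather solutions to the focusing nonlinear Schrödinger equation*, Phys. Rev. E 57 (1998).

[ZM] V. Zakharov, S. Manakov, *Asymptotic behavior of non-linear wave systems integrated by the inverse scattering method*, Sov. Phys. JETP 44 (1976).

[ZS] V. Zakharov, A. Shabat, *Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media*, Sov. Phys. JETP 34 (1972).
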